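\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\id}{Id}

\begin{document}

\title[The Daugavet equation for holomorphic mappings]{The Daugavet equation for holomorphic mappings on C$^*$-algebras and JB$^*$-triples}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
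Let $E$ be a JB$^*$-triple (for instance, a C$^*$-algebra) and let $F$ be a bounded holomorphic mapping from the open unit ball of $E$ into $E$ such that no derivative $F'(x)$ fixes a copy of $C[0,1]$. We show that $F$ satisfies the Daugavet equation if $E$ has the Daugavet property, and the alternative Daugavet equation if $E$ has the alternative Daugavet property. The space $C[0,1]$ is optimal here. This answers both parts of a question of Cabezas, Mart\'in and Peralta. The proof rests on two further results. On any Banach space with the Daugavet property, the Daugavet equation holds for every bounded Fr\'echet differentiable mapping whose derivatives fix no copy of $\ell_1$. On a JB$^*$-triple, every operator fixing a copy of $\ell_1$ fixes a copy of $C[0,1]$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a non-zero Banach space, with closed unit ball $\B_X$ and open unit ball $\U_X$. For a bounded mapping $F$ from $\U_X$ into a Banach space we put $\|F\|=\sup\{\|F(x)\|\colon x\in\U_X\}$, which is the usual norm when $F$ is an operator or a polynomial (both always assumed continuous). A bounded mapping $F\colon\U_X\longrightarrow X$ satisfies the \emph{Daugavet equation} if
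\begin{equation}\label{DE}\tag{DE}
\|\id_X+F\|=1+\|F\|,
\end{equation}
and the \emph{alternative Daugavet equation} if
\begin{equation}\label{aDE}\tag{aDE}
\max_{|\omega|=1}\|\id_X+\omega F\|=1+\|F\|.
\end{equation}
The space $X$ has the \emph{Daugavet property} (\emph{DPr}) when all rank-one operators on $X$ satisfy \eqref{DE} \cite{KSSW}, and the \emph{alternative Daugavet property} (\emph{ADP}) when they all satisfy \eqref{aDE} \cite{MO}. For JB$^*$-triples, a class which contains the C$^*$-algebras, both properties have an algebraic description. The terminology is recalled in Section~\ref{s:triples}.

\begin{theorem}[\cite{BM,Mar,MO,Oik}]\label{t:known}
A JB$^*$-triple has the DPr if and only if it has no minimal tripotents. It has the ADP if and only if all its minimal tripotents are diagonalizing.
\end{theorem}

For linear operators the DPr has consequences far beyond rank one. Recall that an operator \emph{fixes a copy} of a Banach space $Z$ if it is bounded below on some subspace isomorphic to $Z$. On a space with the DPr, \eqref{DE} holds for weakly compact operators \cite{KSSW}, for operators fixing no copy of $\ell_1$ \cite[Theorem~4]{Shv}, and more generally for narrow operators \cite{KSW}. On $C(K)$ with $K$ perfect, Weis and Werner \cite{WW} proved it for operators fixing no copy of $C[0,1]$.

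The study of \eqref{DE} and \eqref{aDE} for polynomials was started in \cite{CGMM}. Improving on the work of Santos \cite{San}, Cabezas, Mart\'in and Peralta \cite{CMP} showed that every weakly compact polynomial on a JB$^*$-triple $E$ with the DPr satisfies \eqref{DE}, and that the same is true with the ADP and \eqref{aDE}. They asked whether it is enough that the Aron--Berner extension of the polynomial be $E$-valued \cite[Problem~4.3]{CMP}. More recently, Dantas, Mart\'in and Perreau \cite{DMP} proved that weakly compact polynomials satisfy \eqref{DE} on every Banach space with the DPr. There is no such theorem for the ADP, since it fails in the two-dimensional space $\ell_1^2$ \cite{CGMM}.

The results of \cite{CMP,DMP} require the image of the unit ball to be small. Our purpose is to replace this requirement with a much weaker condition on the derivatives, which is the best possible of its kind.

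\begin{theorem}[Main result]\label{t:main}
Let $E$ be a JB$^*$-triple and let $F\colon\U_E\longrightarrow E$ be a bounded holomorphic mapping. Suppose that none of the operators $F'(x)$, $x\in\U_E$, fixes a copy of $C[0,1]$.
\begin{enumerate}[$(a)$]
\item If $E$ has the DPr, then $F$ satisfies \eqref{DE}.
\item If $E$ has the ADP, then $F$ satisfies \eqref{aDE}.
\end{enumerate}
\end{theorem}

A polynomial which is weakly compact, or whose Aron--Berner extension is $E$-valued, has weakly compact derivatives. So Theorem~\ref{t:main} contains the main theorem of \cite{CMP} and answers both parts of the question above. For linear $F$, part $(a)$ is a non-commutative version of the Weis--Werner theorem. Either part remains true with a Banach space $Z$ in place of $C[0,1]$ if and only if $Z$ is separable (Remarks~\ref{r:sharp}).

With $\ell_1$ in place of $C[0,1]$, part $(a)$ needs neither the triple product nor holomorphy.

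\begin{theorem}\label{t:general}
Let $X$ be a real or complex Banach space with the DPr, and let $F\colon\U_X\longrightarrow X$ be bounded and Fr\'echet differentiable. If none of the operators $F'(x)$ fixes a copy of $\ell_1$, or more generally if all of them are narrow, then $F$ satisfies \eqref{DE}.
\end{theorem}

This extends the theorem of \cite{DMP} just quoted, and it answers the DPr part of \cite[Problem~4.3]{CMP} in all Banach spaces. No continuity of $F'$ is assumed, but G\^ateaux differentiability is not enough.

Let us describe the arguments and their sources. In \cite{DMP}, Shvidkoy's geometric lemma is applied repeatedly inside the averaging construction of Davie and Gamelin \cite{DG}, which depends on multilinearity. We also apply it repeatedly, but we move through the ball by short steps, each in a direction almost annihilated by the derivative at the current point. Short steps of this kind go back to the work of Leach and Whitfield on rough norms \cite{LW}; see also \cite{DGZ}. To treat the ADP we localize the argument by means of a seminorm which records the minimal tripotents. The passage from $\ell_1$ to $C[0,1]$ needs a version for JB$^*$-triples of Rosenthal's theorem \cite{Ros72} that an operator on $C[0,1]$ whose adjoint has non-separable range fixes a copy of $C[0,1]$. We have not found such a version in the literature, even for C$^*$-algebras, and we prove it using $L$-summands and local reflexivity.

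Section~\ref{s:diff} deals with general Banach spaces and contains the proof of Theorem~\ref{t:general}. Section~\ref{s:triples} contains the material on JB$^*$-triples, including the extension of Rosenthal's theorem. Theorem~\ref{t:main} is proved in Section~\ref{s:main}, where we also show that its hypotheses are sharp.

\section{The Daugavet equation for differentiable mappings}\label{s:diff}

In this section $X$ and $Y$ are Banach spaces over the real or the complex field. For $y\in X$ and $\eps>0$ we write
\begin{align*}
A(y,\eps)&=\{z\in\B_X\colon \|y+z\|>\|y\|+1-\eps\},\\
W(y,\eps)&=\{x^*\in\B_{X^*}\colon \re x^*(y)>\|y\|-\eps\}.
\end{align*}
The set $A(y,\eps)$ is relatively weakly open in $\B_X$, and $W(y,\eps)$ is never empty. Evaluating at a functional which norms $y+z$, we see that
\begin{equation}\label{e:scale}
A(y,\eps)\subseteq A(\lambda y,\max\{1,\lambda\}\eps)\qquad(\lambda>0).
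\end{equation}
Also, if $z\in A(y,\eps)$ and $x^*\in W(y+z,\eps)$, then $\re x^*(y+z)>\|y\|+1-2\eps$, and so
\begin{equation}\label{e:nested}
x^*\in W(y,2\eps)\quad\text{and}\quad \re x^*(z)>1-2\eps .
\end{equation}

\begin{lemma}[{Shvidkoy \cite[Lemma~3]{Shv}}]\label{l:shv}
If $X$ has the DPr, then $A(y,\eps)$ is weakly dense in $\B_X$ whenever $\|y\|=1$ and $\eps>0$.
\end{lemma}

In a JB$^*$-triple with the ADP this density is available only for some vectors $y$, which motivates the following definitions. Let $s$ be a seminorm on $X$ with $s\leq\|\cdot\|$, and put
$$
O_s=\{y\in X\colon s(y)<\|y\|\}.
$$
We say that $X$ has the \emph{$s$-DPr} if $A(y,\eps)$ is weakly dense in $\B_X$ for all $y\in O_s$ and $\eps>0$. By \eqref{e:scale} it suffices to check this when $\|y\|=1$, so the DPr implies the $0$-DPr. An operator $T\colon X\longrightarrow Y$ will be called \emph{$s$-Daugavet} if, given $y\in O_s$, $w\in\B_X$ and $\eps>0$, there is $z\in A(y,\eps)$ with $\|T(z-w)\|<\eps$.

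\begin{remark}\label{r:narrow}
A \emph{strong Daugavet operator} \cite[Definition~3.1]{KSW} satisfies the last condition for all $y$ and $w$ of norm one, and narrow operators are strong Daugavet operators by their definition in \cite{KSW}. Every strong Daugavet operator $T$ is $0$-Daugavet. Indeed, \eqref{e:scale} allows any $y\neq0$. If $\|w\|<1$, write $w=\lambda w_1+(1-\lambda)w_2$ with $\|w_1\|=\|w_2\|=1$ and $0<\lambda<1$. For $0<\eps<1$ choose first $z_1\in A(y/\lambda,\eps)$ and then $z_2\in A\bigl((y+\lambda z_1)/(1-\lambda),\eps\bigr)$, with $\|T(z_i-w_i)\|<\eps$. Then $z=\lambda z_1+(1-\lambda)z_2$ is as required.
\end{remark}

The key fact is that the $s$-Daugavet condition passes from the derivatives of a mapping to the mapping itself.

\begin{proposition}\label{p:flow}
Let $F\colon\U_X\longrightarrow Y$ be Fr\'echet differentiable, and suppose that $F'(x)$ is $s$-Daugavet for every $x\in\U_X$. Then, given $x_0\in\U_X$, $y\in O_s$ and $\eps>0$, there is $x\in\U_X$ such that
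$$
\|F(x)-F(x_0)\|<\eps\quad\text{and}\quad\|y+x\|>\|y\|+1-\eps .
$$
\end{proposition}

\begin{proof}
Fix $r$ with $\max\{\|x_0\|,1-\eps/2\}<r<1$ and $\eta$ with $0<\eta<\min\{\eps/2,\|y\|-s(y)\}$, and put $w=x_0/r\in\B_X$. Let $\Sigma$ be the set of all $(t,u)\in[0,r]\times X$ such that
$$
\|u\|\leq t,\qquad \|y+u\|\geq\|y\|+(1-\eta)t,\qquad \bigl\|F\bigl((r-t)w+u\bigr)-F(x_0)\bigr\|\leq\eta t .
$$
The first condition gives $\|(r-t)w+u\|\leq r$, so the third makes sense. The set $\Sigma$ is closed and contains $(0,0)$. Order it by declaring $(t,u)\leq(t',u')$ when $\|u'-u\|\leq t'-t$. Every chain is a Cauchy net, and its limit is an upper bound for it in $\Sigma$. Hence $\Sigma$ has a maximal element $(t,u)$.

Suppose that $t<r$, and put $x=(r-t)w+u$ and $v=y+u$. Since $t\leq1$,
$$
s(v)\leq s(y)+t<\|y\|-\eta+t\leq\|y\|+(1-\eta)t\leq\|v\|,
$$
so $v\in O_s$. By Fr\'echet differentiability there is $h\in(0,r-t]$ such that $x+2h\B_X\subseteq\U_X$ and
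$$
\|F(x+\xi)-F(x)-F'(x)\xi\|\leq\eta h/2\qquad(\|\xi\|\leq2h).
$$
As $F'(x)$ is $s$-Daugavet and $v/h\in O_s$, there is $z\in A(v/h,\eta/2)$ with $\|F'(x)(z-w)\|<\eta/2$. Then
$$
\|v+hz\|\geq\|v\|+(1-\eta)h\quad\text{and}\quad\|F(x+h(z-w))-F(x)\|\leq\eta h .
$$
Since $x+h(z-w)=(r-t-h)w+(u+hz)$, the pair $(t+h,u+hz)$ belongs to $\Sigma$. This contradicts the maximality of $(t,u)$.

Therefore $t=r$. The point $u$ lies in $\U_X$ and satisfies $\|F(u)-F(x_0)\|\leq\eta r<\eps$ and $\|y+u\|\geq\|y\|+(1-\eta)r>\|y\|+1-\eps$.
\end{proof}

For $s=0$ the next result is due to Kadets, Shvidkoy and Werner \cite[\S4]{KSW}. Since we need it for general $s$, we give a direct proof.

\begin{proposition}\label{p:l1}
If $X$ has the $s$-DPr, then every operator $T\colon X\longrightarrow Y$ which fixes no copy of $\ell_1$ is $s$-Daugavet.
\end{proposition}

\begin{proof}
Suppose that there are $y_0\in O_s$, $w\in\B_X$ and $\eps>0$ such that $\|T(z-w)\|\geq\eps$ for all $z\in A(y_0,\eps)$. Put $W_0=W(y_0,\eps/2)$. For $x^*\in W_0$, the convex set $\{z\in\B_X\colon\re x^*(z)>1-\eps/2\}$ is contained in $A(y_0,\eps)$. So the Hahn--Banach theorem provides $g(x^*)\in\B_{Y^*}$ such that
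\begin{equation}\label{e:HB}
z\in\B_X,\ \ \re x^*(z)>1-\eps/2\quad\Longrightarrow\quad\re\langle g(x^*),T(z-w)\rangle\geq\eps .
\end{equation}

Call the sets $W(y,\delta)$, with $y\in O_s$ and $\delta>0$, \emph{basic}. Say that $L\subseteq W_0$ is \emph{large} if there is a basic set $W$, called a witness, such that $L$ meets every basic set contained in $W$. The set $W_0$ is large, large sets are non-empty, and a subset of $W_0$ containing a large set is large. If $L\cup L'$ is large with witness $W$, then $L$ or $L'$ is large: either $W$ is a witness for $L$, or $L$ misses a basic set $W'\subseteq W$, and then $W'$ is a witness for $L'$. By the weak$^*$ compactness of $\B_{Y^*}$ it follows that for each large $L$ there is $g_L\in\B_{Y^*}$ such that $L\cap g^{-1}(V)$ is large for every weak$^*$ neighbourhood $V$ of $g_L$.

We claim that, given large sets $L_1,\dots,L_k$, there is $z\in\B_X$ for which all the sets
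\begin{align*}
L_i^+&=\{x^*\in L_i\colon\re\langle g(x^*),T(z-w)\rangle\geq\eps\},\\
L_i^-&=\{x^*\in L_i\colon\re\langle g(x^*),T(z-w)\rangle<\eps/2\}
\end{align*}
are large. Let $W(y_i,\delta_i)$ be a witness for $L_i$, and take $\eta>0$ smaller than $\eps/4$ and than all the numbers $\delta_i/2$ and $\|y_i\|-s(y_i)$. The sets $A(y_i,\eta)$ are weakly open and weakly dense in $\B_X$, hence so is their intersection. We can therefore pick $z$ in this intersection with $|\langle g_{L_i},T(z-w)\rangle|<\eps/2$ for all $i$. Each $L_i^-$ is large by the choice of $g_{L_i}$. Next,
$$
s(y_i+z)\leq s(y_i)+1<\|y_i\|+1-\eta<\|y_i+z\|,
$$
so $W_i=W(y_i+z,\eta)$ is basic. By \eqref{e:nested} it is contained in $W(y_i,\delta_i)$, so $L_i\cap W_i$ is large, with witness $W_i$. By \eqref{e:nested} and \eqref{e:HB}, $L_i\cap W_i\subseteq L_i^+$. This proves the claim.

Apply the claim to $W_0$, then to the two sets obtained, then to the four sets obtained, and so on. We get a sequence $(z_n)$ in $\B_X$ such that the vectors $u_n=T(z_n-w)$ have the following property. For each $n$ and each $I\subseteq\{1,\dots,n\}$ there is $g_I\in\B_{Y^*}$ with $\re g_I(u_j)\geq\eps$ for $j\in I$, and $\re g_I(u_j)<\eps/2$ for the remaining $j\leq n$. Given real numbers $a_1,\dots,a_n$, let $I=\{j\colon a_j\geq0\}$ and let $J$ be its complement. Then
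$$
2\Bigl\|\sum_{j=1}^na_ju_j\Bigr\|\geq\re(g_I-g_J)\Bigl(\sum_{j=1}^na_ju_j\Bigr)\geq\frac\eps2\sum_{j=1}^n|a_j| .
$$
Thus $(u_n)$ has no weakly Cauchy subsequence. By the Rosenthal--Dor theorem \cite{Ros74,Dor}, it has a subsequence equivalent to the unit vector basis of $\ell_1$. As $(z_n-w)$ is bounded, $T$ fixes a copy of $\ell_1$.
\end{proof}

\begin{theorem}\label{t:local}
Let $F\colon\U_X\longrightarrow X$ be bounded and Fr\'echet differentiable, and suppose that every $F'(x)$ is $s$-Daugavet. This is the case if $X$ has the $s$-DPr and no $F'(x)$ fixes a copy of $\ell_1$. Then
$$
\|\id_X+F\|\geq1+\|F(x_0)\|\qquad\text{whenever } x_0\in\U_X \text{ and } s(F(x_0))<\|F(x_0)\| .
$$
\end{theorem}

\begin{proof}
The second sentence is Proposition~\ref{p:l1}. Given $\eps>0$, Proposition~\ref{p:flow} with $y=F(x_0)$ provides $x\in\U_X$ such that
\[
\|x+F(x)\|\geq\|x+F(x_0)\|-\eps\geq1+\|F(x_0)\|-2\eps .\qedhere
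\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:general}]
We may assume that $F\neq0$. By Lemma~\ref{l:shv} and Remark~\ref{r:narrow}, Theorem~\ref{t:local} applies with $s=0$. Taking the supremum over all $x_0$ with $F(x_0)\neq0$ gives $\|\id_X+F\|\geq1+\|F\|$, and the reverse inequality is trivial.
\end{proof}

To compare this with earlier work, let $P\colon X\longrightarrow X$ be a polynomial, say $P(x)=\sum_{k=0}^NA_k(x,\dots,x)$ with $A_k$ symmetric and $k$-linear. Its Aron--Berner extension \cite{AB} is the polynomial $\widehat P\colon X^{**}\longrightarrow X^{**}$ obtained by extending each $A_k$ by weak$^*$ continuity, one variable after another.

\begin{lemma}\label{l:AB}
If $P(\B_X)$ is relatively weakly compact, or if $\widehat P(X^{**})\subseteq X$, then $P'(x)$ is weakly compact for every $x\in\U_X$.
\end{lemma}

\begin{proof}
Choose distinct $t_0,\dots,t_N\in[0,1-\|x\|]$. By Lagrange interpolation there are scalars $c_j$ such that $P'(x)z=\sum_jc_jP(x+t_jz)$ for all $z\in\B_X$. Hence $P'(x)(\B_X)\subseteq\sum_jc_jP(\B_X)$, which settles the first case. In the second case, for $z\in X^{**}$ the polynomial $t\longmapsto\widehat P(x+tz)$ takes values in $X$, so its coefficients lie in $X$. The coefficient of $t$ is $\sum_{k\geq1}k\,A_k(x,\dots,x,\cdot)^{**}z=P'(x)^{**}z$. So $P'(x)^{**}(X^{**})\subseteq X$, that is, $P'(x)$ is weakly compact.
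\end{proof}

\begin{corollary}\label{c:ABgeneral}
On a Banach space $X$ with the DPr, every polynomial $P\colon X\longrightarrow X$ whose Aron--Berner extension is $X$-valued satisfies \eqref{DE}.
\end{corollary}

\begin{remarks}$ $
\begin{enumerate}[$\bullet$]
\item A mapping with small derivatives may have a very large image. Let $(u_n)$ be dense in the unit ball of the complex space $C[0,1]$, and put $P(f)=\sum_{n\geq1}\widehat f(n)^2u_n$, where $\widehat f(n)$ is the $n$-th Fourier coefficient. Then $\|P\|=1$ and $P(e^{2\pi int})=u_n$, so $P$ maps the unit ball onto a dense subset of itself. However, $P$ is an operator into $\ell_2$ followed by a polynomial on $\ell_2$, so its Aron--Berner extension takes values in $C[0,1]$.
\item Theorem~\ref{t:general} fails for Lipschitz G\^ateaux differentiable mappings. The real space $C[0,1]$, being separable, has an equivalent G\^ateaux smooth norm $|\cdot|\geq\|\cdot\|$ \cite[Chapter~II]{DGZ}. Let $\beta\colon[0,\infty)\longrightarrow[0,1]$ be smooth, equal to $1$ near $0$ and to $0$ on $[1/2,\infty)$, and let $\|a\|=1$. The mapping $F(x)=\beta(|x|)a$ has derivatives of rank at most one, and $\|F\|=1$, but $\|\id+F\|\leq3/2$.
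\end{enumerate}
\end{remarks}

\section{C$^*$-algebras, JB$^*$-triples and copies of $C[0,1]$}\label{s:triples}

A \emph{JB$^*$-triple} \cite{Kaup} is a complex Banach space $E$ with a continuous product $\{\cdot,\cdot,\cdot\}$, linear and symmetric in the outer variables and conjugate-linear in the middle one, subject to the following axioms for the operators $L(a,b)=\{a,b,\cdot\}$:
$$
[L(a,b),L(x,y)]=L(\{a,b,x\},y)-L(x,\{b,a,y\}),
$$
$L(a,a)$ is hermitian with non-negative spectrum, and $\|\{a,a,a\}\|=\|a\|^3$. A C$^*$-algebra is a JB$^*$-triple under $\{a,b,c\}=\frac12(ab^*c+cb^*a)$.

Elements $a,b$ are \emph{orthogonal} ($a\perp b$) if $L(a,b)=0$, and $e$ is a \emph{tripotent} if $\{e,e,e\}=e$. A tripotent gives the Peirce decomposition $E=E_2(e)\oplus E_1(e)\oplus E_0(e)$, where $L(e,e)$ acts on $E_k(e)$ as multiplication by $k/2$. The corresponding projections are denoted by $P_k(e)$. A non-zero tripotent $e$ is \emph{minimal} if $E_2(e)=\CC e$, and \emph{diagonalizing} if $E_1(e)=\{0\}$. We shall use the following standard facts.

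\begin{enumerate}[(F1)]
\item The projections $P_k(e)$ are contractive. If $a\in E_2(e)$ and $b\in E_0(e)$, then $a\perp b$ and $\|a+b\|=\max\{\|a\|,\|b\|\}$. If $e$ and $e'$ are orthogonal tripotents, then $E_2(e')\subseteq E_0(e)$. See \cite[\S1]{FR}.
\item $E_2(e)$ is a JB$^*$-algebra with unit $e$. Its projections are tripotents of $E$, and orthogonal projections are orthogonal tripotents. If $p$ is such a projection, then $E_2(p)$ is a JB$^*$-subalgebra of $E_2(e)$ with unit $p$. See \cite[\S1]{FR}.
\item The closed subtriple generated by a norm-one element $y$ is isometrically triple isomorphic to $C_0(S)$, for a locally compact set $S\subseteq(0,1]$ containing $1$, and $y$ corresponds to the function $t\longmapsto t$ \cite[Corollary~1.15]{Kaup}.
\item $E^{**}$ is a JB$^*$-triple containing $E$ as a subtriple, and its product is separately weak$^*$ continuous \cite{Din,BT}.
\item Let $I\subseteq E^{**}$ be a weak$^*$-closed \emph{ideal}, that is, a weak$^*$-closed subspace with $\{E^{**},E^{**},I\}+\{E^{**},I,E^{**}\}\subseteq I$. Then $I$ is an $M$-summand of $E^{**}$ \cite[Theorem~4.2]{Horn}; see also \cite{BT}.
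\end{enumerate}

Here an \emph{$M$-summand} is the range of an \emph{$M$-projection}, that is, of a projection $\Pi$ with $\|x\|=\max\{\|\Pi x\|,\|x-\Pi x\|\}$ for all $x$. Replacing the maximum with the sum, one gets \emph{$L$-projections} and \emph{$L$-summands}. The $M$-projections on a dual space are exactly the adjoints of the $L$-projections on the space \cite[\S I.1]{HWW}.

For a minimal tripotent $e$ of $E$, let $\varphi_e$ be the norm-one functional defined by $P_2(e)x=\varphi_e(x)e$. We consider the seminorm
$$
s_E(x)=\sup\{|\varphi_e(x)|\colon e\text{ is a minimal tripotent of }E\},
$$
with $s_E=0$ if there are no such tripotents. The construction in the next proof is taken from the proof of \cite[Theorem~4.1]{CMP}.

\begin{lemma}\label{l:sDPr}
Every JB$^*$-triple $E$ has the $s_E$-DPr.
\end{lemma}

\begin{proof}
Let $y\in E$ satisfy $s_E(y)<\|y\|=1$. We first find mutually orthogonal non-zero tripotents $e_n\in E^{**}$ and positive numbers $\lambda_n\to1$ such that
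\begin{equation}\label{e:trip}
P_2(e_n)y=\lambda_ne_n\qquad(n\in\mathbb N).
\end{equation}
Let $S$ be as in (F3). If $1$ is not isolated in $S$, take distinct $\lambda_n\in S$ tending to $1$, and let $e_n$ be the characteristic function of $\{\lambda_n\}$, regarded as an element of $C_0(S)^{**}\subseteq E^{**}$. Then $y-\lambda_ne_n\perp e_n$, which gives \eqref{e:trip}.

If $1$ is isolated in $S$, the characteristic function of $\{1\}$ is a tripotent $e\in E$ with $y-e\perp e$. Then $P_2(p)y=p$ for every projection $p$ of $E_2(e)^{**}=E^{**}_2(e)$. So it suffices to find infinitely many mutually orthogonal non-zero projections in this algebra. If some self-adjoint element of $E_2(e)$ has infinite spectrum, we take the characteristic functions of points of its spectrum, as before. Otherwise, let $p$ be a non-zero projection of $E_2(e)$. It is not a minimal tripotent of $E$, for then $\varphi_p(y)=1>s_E(y)$. So $E_2(p)$ contains a self-adjoint element which is not a multiple of $p$. This element has finite spectrum, and hence $p$ is the sum of two orthogonal non-zero projections of $E_2(e)$. Splitting repeatedly, starting from $e$, we obtain the required sequence.

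Now let $w\in\B_E$ and put $z_n=e_n+P_0(e_n)w$, which lies in $\B_{E^{**}}$ by (F1). For finitely many scalars $\theta_n$ of modulus one, (F1) shows that $\sum\theta_ne_n$ and $\sum\theta_nP_2(e_n)w$ have norm at most one, and by orthogonality
$$
\sum\theta_n\{e_n,e_n,w\}=\Bigl\{\sum\theta_ne_n,\sum e_n,w\Bigr\}.
$$
So the three series with terms $e_n$, $P_2(e_n)w$ and $\{e_n,e_n,w\}=P_2(e_n)w+\frac12P_1(e_n)w$ are weakly unconditionally Cauchy, and their terms tend weakly to zero. Consequently $z_n-w=e_n-P_2(e_n)w-P_1(e_n)w\to0$ weakly in $E^{**}$. Moreover,
$$
\|y+z_n\|\geq\|P_2(e_n)(y+z_n)\|=1+\lambda_n .
$$
Thus, for every $\eps>0$ and every weak$^*$-open neighbourhood $V$ of $w$ in $\B_{E^{**}}$, the set $\{z\in V\colon\|y+z\|>2-\eps\}$ is non-empty. It is relatively weak$^*$ open, so it meets $\B_E$ by Goldstine's theorem. Hence $w$ is in the weak closure of $A(y,\eps)$.
\end{proof}

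We turn to Rosenthal's theorem. By results of Pfitzner \cite{Pfi} and of Chu and Mellon \cite{CM}, an operator on a C$^*$-algebra or a JB$^*$-triple which is not weakly compact fixes a copy of $c_0$. We shall prove the corresponding statement for copies of $C[0,1]$. The only property of JB$^*$-triples that matters is the following one.

\begin{lemma}\label{l:Lsummand}
If $E$ is a separable JB$^*$-triple, then every countable subset of $E^*$ is contained in a separable $L$-summand of $E^*$.
\end{lemma}

\begin{proof}
For $\varphi\in E^*$ and $a,b\in E$ define $\varphi_{a,b},\varphi^{a,b}\in E^*$ by
$$
\varphi_{a,b}(x)=\varphi\{a,b,x\},\qquad\varphi^{a,b}(x)=\overline{\varphi\{a,x,b\}} .
$$
Let $V$ be the smallest closed subspace of $E^*$ which contains the given countable set and is stable under all these operations. It is separable, because it suffices to let $a$ and $b$ run through a countable dense subset of $E$. Let $z\in V^\perp\subseteq E^{**}$, $\varphi\in V$ and $a,b\in E$. By (F4),
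$$
\langle\{a,b,z\},\varphi\rangle=z(\varphi_{a,b})=0\quad\text{and}\quad\langle\{a,z,b\},\varphi\rangle=\overline{z(\varphi^{a,b})}=0 .
$$
By (F4) again, the left-hand sides vanish for all $a,b\in E^{**}$. So $V^\perp$ is a weak$^*$-closed ideal, and by (F5) it is the range of $Z^*$ for some $L$-projection $Z$ on $E^*$. Then $V=\ker Z$, which is an $L$-summand.
\end{proof}

We shall use the principle of local reflexivity in the following form \cite{JRZ}. Given finite-dimensional subspaces $G\subseteq X^{**}$ and $H\subseteq X^*$ and $\eta>0$, there is an operator $R\colon G\longrightarrow X$ with $\|R\|\leq1+\eta$ which is the identity on $G\cap X$ and satisfies $\varphi(Rz)=z(\varphi)$ for all $z\in G$ and $\varphi\in H$. The case $X=C[0,1]$ of the next theorem is due to Rosenthal \cite{Ros72}.

\begin{theorem}\label{t:rosenthal}
Let $X$ be a separable real or complex Banach space such that every countable subset of $X^*$ is contained in a separable $L$-summand of $X^*$. If $T\colon X\longrightarrow Y$ is an operator and $T^*(Y^*)$ is not separable, then $T$ fixes a copy of $C[0,1]$.
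\end{theorem}

\begin{proof}
Let $\Delta$ be the Cantor set. Since $C[0,1]$ embeds in $C(\Delta)$, it is enough to find an operator $S\colon C(\Delta)\longrightarrow X$ such that $TS$ is bounded below.

The set $K=T^*(\B_{Y^*})$ is not separable. So we can choose, by induction on $\alpha<\omega_1$, a separable $L$-summand $V_\alpha$ with $L$-projection $Z_\alpha$, and a functional $\psi_\alpha\in K\setminus V_\alpha$, in such a way that, writing
$$
\rho_\alpha=Z_\alpha\psi_\alpha,\qquad\sigma_\alpha=\psi_\alpha-\rho_\alpha,
$$
we have $\rho_\beta,\sigma_\beta\in V_\alpha$ for all $\beta<\alpha$. Note that $\rho_\alpha\in V_\alpha$ and $0\neq\sigma_\alpha\in\ker Z_\alpha$. The pairs $(\sigma_\alpha,\rho_\alpha)$ lie in a bounded subset of $X^*\times X^*$, on which the weak$^*$ topology is second countable. Discarding countably many indices, we obtain an uncountable set $\Gamma\subseteq\omega_1$ with the following property.
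\begin{itemize}
\item[$(*)$] If $\gamma\in\Gamma$, then every weak$^*$ neighbourhood of $(\sigma_\gamma,\rho_\gamma)$ contains $(\sigma_\alpha,\rho_\alpha)$ for uncountably many $\alpha\in\Gamma$.
\end{itemize}

Fix partitions $\mathcal P_1=\{\Delta\},\mathcal P_2,\dots$ of $\Delta$ into non-empty clopen sets, with mesh tending to zero, each obtained from the previous one by splitting one member into two. Choose points $t_1,t_2,\dots$ so that each member of $\mathcal P_n$ contains exactly one of $t_1,\dots,t_n$. Let $C_n\subseteq C(\Delta)$ be the space of functions which are constant on the members of $\mathcal P_n$, and let $\delta_k$ denote evaluation at $t_k$. We shall construct a constant $M$, ordinals $\alpha_1<\alpha_2<\cdots$ in $\Gamma$, and operators $S_n\colon C_n\longrightarrow X$ such that $\|S_n\|<M$, $S_{n+1}$ extends $S_n$, and
\begin{equation}\label{e:inv}
\|\sigma_{\alpha_k}\circ S_n-\delta_k\|_{C_n^*}+\|\rho_{\alpha_k}\circ S_n\|_{C_n^*}<\tfrac12\qquad(1\leq k\leq n).
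\end{equation}

Take any $\alpha_1\in\Gamma$. Since $\sigma_{\alpha_1}$ is not a multiple of $\rho_{\alpha_1}$, there is $x\in X$ with $\sigma_{\alpha_1}(x)=1$ and $\rho_{\alpha_1}(x)=0$. Put $S_1(1)=x$ and $M=\|x\|+1$.

Suppose that $\alpha_1,\dots,\alpha_n$ and $S_n$ have been chosen. Let $D$ be the member of $\mathcal P_n$ which is split in $\mathcal P_{n+1}$, and let $j\leq n$ be the index with $t_j\in D$. One of the two pieces of $D$ contains $t_j$ and the other contains $t_{n+1}$. As $C_n$ is finite-dimensional, \eqref{e:inv} for $k=j$ is a weak$^*$-open condition on the pair $(\sigma_{\alpha_j},\rho_{\alpha_j})$. By $(*)$ there is $\alpha=\alpha_{n+1}>\alpha_n$ in $\Gamma$ such that
\begin{equation}\label{e:new}
\|\sigma_\alpha\circ S_n-\delta_j\|_{C_n^*}+\|\rho_\alpha\circ S_n\|_{C_n^*}<\tfrac12 .
\end{equation}
For $f\in C_{n+1}$, let $Q'f$ and $Q''f$ be the functions which agree with $f$ off $D$ and take on $D$ the constant values $f(t_j)$ and $f(t_{n+1})$, respectively. Then $Q'$ and $Q''$ are contractive projections of $C_{n+1}$ onto $C_n$, and
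\begin{equation}\label{e:eval}
\delta_k\circ Q'=\delta_k\quad(k\leq n),\qquad\delta_j\circ Q''=\delta_{n+1}.
\end{equation}
Define $\widetilde S\colon C_{n+1}\longrightarrow X^{**}$ by
$$
\widetilde Sf=Z_\alpha^*(S_nQ'f)+(\id-Z_\alpha^*)(S_nQ''f).
$$
This operator extends $S_n$, and $\|\widetilde S\|\leq\|S_n\|<M$ because $Z_\alpha^*$ is an $M$-projection. The functionals $\sigma_{\alpha_k}$, $\rho_{\alpha_k}$ $(k\leq n)$ and $\rho_\alpha$ belong to $V_\alpha$, and
$$
\langle\widetilde Sf,\varphi\rangle=\varphi(S_nQ'f)\quad(\varphi\in V_\alpha),\qquad\langle\widetilde Sf,\sigma_\alpha\rangle=\sigma_\alpha(S_nQ''f).
$$
Hence \eqref{e:inv}, \eqref{e:new} and \eqref{e:eval} show that $\widetilde S$ satisfies \eqref{e:inv} on $C_{n+1}$ for all $k\leq n+1$. Now apply local reflexivity to $G=\widetilde S(C_{n+1})$ and to the span $H$ of the $\sigma_{\alpha_k}$ and $\rho_{\alpha_k}$, $k\leq n+1$, with $(1+\eta)\|\widetilde S\|<M$. The operator $S_{n+1}=R\widetilde S$ has all the required properties.

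The union of the spaces $C_n$ is dense in $C(\Delta)$, so the $S_n$ have a common bounded extension $S\colon C(\Delta)\longrightarrow X$. Given $f\in C_n$, choose $k\leq n$ with $|f(t_k)|=\|f\|$. Since $\psi_{\alpha_k}=\sigma_{\alpha_k}+\rho_{\alpha_k}$ belongs to $K$, \eqref{e:inv} gives
$$
\|TSf\|\geq|\psi_{\alpha_k}(Sf)|\geq|f(t_k)|-\tfrac12\|f\|=\tfrac12\|f\| .
$$
By density, $TS$ is bounded below.
\end{proof}

\begin{corollary}\label{c:fix}
For an operator $T$ from a JB$^*$-triple $E$ into a Banach space, the following are equivalent:
\begin{enumerate}[$(a)$]
\item $T$ fixes no copy of $C[0,1]$.
\item For every separable subspace $X\subseteq E$, the adjoint of $T|_X$ has separable range.
\item $T$ fixes no copy of $\ell_1$.
\end{enumerate}
\end{corollary}

\begin{proof}
$(a)\Rightarrow(b)$. The subspace $X$ lies in a separable closed subtriple $E'$ of $E$. By Lemma~\ref{l:Lsummand} and Theorem~\ref{t:rosenthal}, $(T|_{E'})^*$ has separable range, and hence so does $(T|_X)^*$.

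$(b)\Rightarrow(c)$. If $T$ is bounded below on a copy $X$ of $\ell_1$, then $(T|_X)^*$ is onto the non-separable space $X^*$.

$(c)\Rightarrow(a)$. The space $C[0,1]$ contains a copy of $\ell_1$.
\end{proof}

\section{Main results}\label{s:main}

We now prove the two parts of Theorem~\ref{t:main}, beginning with the DPr.

\begin{theorem}\label{t:DPr}
Let $E$ be a JB$^*$-triple with the DPr and let $F\colon\U_E\longrightarrow E$ be bounded and holomorphic. If no $F'(x)$ fixes a copy of $C[0,1]$, then $F$ satisfies \eqref{DE}.
\end{theorem}

\begin{proof}
By Corollary~\ref{c:fix} no $F'(x)$ fixes a copy of $\ell_1$, so Theorem~\ref{t:general} applies.
\end{proof}

For the ADP we combine the localized form of Theorem~\ref{t:general} with the maximum modulus argument used in the proof of \cite[Theorem~4.2]{CMP}.

\begin{theorem}\label{t:ADP}
Let $E$ be a JB$^*$-triple with the ADP and let $F\colon\U_E\longrightarrow E$ be bounded and holomorphic. If no $F'(x)$ fixes a copy of $C[0,1]$, then $F$ satisfies \eqref{aDE}.
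\end{theorem}

\begin{proof}
Fix $\eps>0$ and $x_0\in\U_E$ with $\|F(x_0)\|>\|F\|-\eps$. By Corollary~\ref{c:fix} no $F'(x)$ fixes a copy of $\ell_1$, and by Lemma~\ref{l:sDPr} the space $E$ has the $s_E$-DPr. So, if $s_E(F(x_0))<\|F(x_0)\|$, Theorem~\ref{t:local} gives $\|\id_E+F\|>1+\|F\|-\eps$.

Suppose instead that $s_E(F(x_0))=\|F(x_0)\|$. We may assume that $\eps<\|F\|$, the case $F=0$ being trivial. Then there is a minimal tripotent $e$ with $|\varphi_e(F(x_0))|>\|F\|-\eps$. By Theorem~\ref{t:known} it is diagonalizing, so $x_0=\zeta_0e+P_0(e)x_0$ with $\zeta_0=\varphi_e(x_0)$. For $|\zeta|<1$ the point $x_\zeta=\zeta e+P_0(e)x_0$ belongs to $\U_E$ by (F1), and the function $f(\zeta)=\varphi_e(F(x_\zeta))$ is holomorphic on the unit disc. By the maximum modulus principle there is $\zeta$ with $1-\eps<|\zeta|<1$ and $|f(\zeta)|\geq|f(\zeta_0)|>\|F\|-\eps$. For a suitable $\omega$ of modulus one,
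$$
\|x_\zeta+\omega F(x_\zeta)\|\geq|\zeta+\omega f(\zeta)|=|\zeta|+|f(\zeta)|>1+\|F\|-2\eps .
$$
In both cases $\max_{|\omega|=1}\|\id_E+\omega F\|>1+\|F\|-2\eps$, and $\eps$ can be taken arbitrarily small.
\end{proof}

Together with Lemma~\ref{l:AB}, these theorems solve \cite[Problem~4.3]{CMP}.

\begin{corollary}
Let $E$ be a JB$^*$-triple and let $P\colon E\longrightarrow E$ be a polynomial whose Aron--Berner extension is $E$-valued. If $E$ has the DPr, then $P$ satisfies \eqref{DE}. If $E$ has the ADP, then $P$ satisfies \eqref{aDE}.
\end{corollary}

When the equations fail, most of the derivatives are responsible.

\begin{corollary}
Let $E$ be a JB$^*$-triple with the DPr {\rm(}respectively, the ADP{\rm)}, and let $F\colon\U_E\longrightarrow E$ be a bounded holomorphic mapping which fails \eqref{DE} {\rm(}respectively, \eqref{aDE}{\rm)}. Then $F'(x)$ fixes a copy of $C[0,1]$ for all $x$ in a dense open subset of $\U_E$.
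\end{corollary}

\begin{proof}
By Corollary~\ref{c:fix}$(b)$, the operators on $E$ which fix no copy of $C[0,1]$ form a closed linear subspace $\mathcal I$ of the space $\mathcal L(E)$ of all operators on $E$. The holomorphic mapping $x\longmapsto F'(x)+\mathcal I$ from $\U_E$ into $\mathcal L(E)/\mathcal I$ is not identically zero, by Theorem~\ref{t:main}. So its zero set is closed and has empty interior.
\end{proof}

\begin{remarks}\label{r:sharp}$ $
\begin{enumerate}[$\bullet$]
\item The space $C[0,1]$ is optimal. If $Z$ is separable, then it embeds in $C[0,1]$, so Theorem~\ref{t:main} implies the same statement with $Z$ in place of $C[0,1]$. If $Z$ is not separable, both parts of that statement are false. Indeed, the C$^*$-algebra $E=C([0,1],M_2(\CC))$ has the DPr, hence the ADP, and being separable it contains no copy of $Z$. But the operator $T$ of left multiplication by the matrix unit $e_{12}$ has norm one, while
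$$
\|\id_E+\omega T\|=\|1+\omega e_{12}\|=\frac{1+\sqrt5}{2}<2\qquad(|\omega|=1).
$$
\item Theorem~\ref{t:DPr} remains true if $F$ is only Fr\'echet differentiable in the real sense and no $F'(x)$ fixes a copy of the real space $C[0,1]$. The same proof works, because the $0$-DPr and the conclusion of Lemma~\ref{l:Lsummand} pass to the underlying real space. In Theorem~\ref{t:ADP}, on the other hand, holomorphy is essential: for $E=\CC$ and $F(\zeta)=1-|\zeta|^2$ we have $\|F\|=1$ and $\|\id_E+\omega F\|=5/4$ whenever $|\omega|=1$.
\end{enumerate}
\end{remarks}

Unlike Theorem~\ref{t:DPr}, Theorem~\ref{t:ADP} has not been given a counterpart for arbitrary Banach spaces. The example of $\ell_1^2$ shows that the ADP alone cannot suffice, and we leave the following question open.

\begin{problem}
Let $X$ be a complex Banach space on which every weakly compact polynomial satisfies \eqref{aDE}. Does \eqref{aDE} hold for every bounded holomorphic mapping $F\colon\U_X\longrightarrow X$ whose derivatives fix no copy of $\ell_1$?
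\end{problem}

\end{document}
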